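# Solvable Base Change, the Strong Artin Conjecture, and Zeros of Rankin–Selberg $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider base change and automorphic induction for $\mathrm{GL}_n$ along non-Galois extensions with solvable Galois closure, in every rank and over every number field. We prove that their existence is equivalent to a divisibility between Rankin–Selberg $L$-functions that are already known to be entire. This divisibility, which we do not prove, therefore implies the strong Artin conjecture for all solvable Artin representations. It holds as soon as the $L$-functions in question have simple zeros.

## 1. Introduction

Let $F$ be a number field and let $\rho$ be an irreducible Artin representation of $F$ of dimension $n$. The **strong Artin conjecture** asks for a cuspidal representation of $\mathrm{GL}_n(\mathbb A_F)$ whose Satake parameter is $\rho(\mathrm{Frob}_v)$ at almost every place $v$.

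For solvable image, the case $n=2$ is due to Langlands [La1] and Tunnell [Tu], and the case $n=3$ was completed by Wang [Wa]. In both dimensions the last step is a base change along a non-Galois extension. It is cubic for $n=2$ [JPSS1] and quartic for $n=3$. For $n=4$, Martin reduced the two remaining primitive cases to a quintic base change for $\mathrm{GL}_4$; see [Wa, Section 5].

Along solvable Galois extensions, base change exists by Arthur and Clozel [AC], and its image and fibres are described by Clozel and Rajan [CR]. For a non-Galois extension, cyclic descent supplies a candidate, but determines its Satake parameters only up to roots of unity. Harris [Ha] removed this ambiguity for certain cohomological representations by using their Galois representations. That tool is not available over a general number field.

Proofs of Artin's holomorphy conjecture have recently appeared; see [Liu] and the references there. They concern twists by Artin representations, whereas the converse theorem requires twists by general cusp forms. We do not use them. We identify a holomorphy statement for automorphic $L$-functions which is exactly what non-Galois solvable base change requires.

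### 1.1. Main result

For a Galois extension $L/F$, let $S_0$ be the set of finite places of $F$ that ramify in $L$. We call $L/F$ a **Frobenius extension** if
$$\mathrm{Gal}(L/F)=V\rtimes H,$$
where $V$ is an elementary abelian $p$-group and $H\neq1$ is a cyclic group acting faithfully and irreducibly on $V$. Put $K=L^V$ and $E=L^H$. Then $K/F$ and $L/E$ are cyclic, $L/K$ is abelian, and $E/F$ is not Galois. The extensions used by Tunnell and Wang have $|V|=3$ and $|V|=4$.

A **type** $\mathfrak s$ consists of the following data:

* a finite set $T$ of finite places of $F$, unramified in $L$ and split completely in $K$;
* a place $u\in T$ that splits completely in $L$;
* for each $r\ge1$ and $v\in T$, an inertial class $\mathfrak s_{r,v}$ of $\mathrm{GL}_r(F_v)$, which is supercuspidal if $v=u$.

A cuspidal representation $\pi$ of rank $r$ has type $\mathfrak s$ if $\pi_v\in\mathfrak s_{r,v}$ for all $v\in T$.

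We denote base change by a subscript. A quadruple $(\pi,\sigma,\Pi,\Sigma)$ of unitary cuspidal representations is **$\mathfrak s$-admissible** if:

* $\pi$ and $\sigma$ are representations over $F$ of type $\mathfrak s$, of ranks $n$ and $n-1$ for some $n\geq 2$;
* $\Pi$ and $\Sigma$ are representations over $E$ with $\Pi_L\cong\pi_L$ and $\Sigma_L\cong\sigma_L$;
* the Euler factors of $L(s,\pi_L\times\sigma_L)$ above $S_0$ are equal to $1$.

Only the base change of Arthur and Clozel enters this definition. Write $\Lambda$ for completed $L$-functions, and put
$$B(s)=\prod_\chi\Lambda(s,\pi_K\times\sigma_K\otimes\chi),$$
where $\chi$ runs over representatives of the $H$-orbits of nontrivial characters of $V=\mathrm{Gal}(L/K)$. Both $B(s)$ and $\Lambda(s,\Pi\times\Sigma)$ are entire. The following property of $L/F$ is an analogue of Dedekind's conjecture.

> **Property (D).** There is a type $\mathfrak s$ such that $\Lambda(s,\Pi\times\Sigma)/B(s)$ is entire for every $\mathfrak s$-admissible quadruple.

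We say that a lifting exists **outside $S_0$** if it respects the local Langlands correspondence at every place not above $S_0$, including the archimedean places.

**Theorem 1.1.** *Let $L/F$ be a solvable Galois extension of number fields. Suppose that every Frobenius extension $L'/F'$ with $F\subset F'\subset L'\subset L$ has property (D). Then:*

1. *For every intermediate field $E$, base change and automorphic induction along $E/F$ exist outside $S_0$, for all cuspidal representations of all ranks.*
2. *Every irreducible representation of $\mathrm{Gal}(L/F)$ is automorphic.*

*Conversely, a Frobenius extension has property (D), with any type, if base change along $L^H/F$ exists outside $S_0$.*

**Theorem 1.2.** *A Frobenius extension has property (D) if, for one type $\mathfrak s$, the functions $\Lambda(s,\Pi\times\Sigma)$ attached to $\mathfrak s$-admissible quadruples have only simple zeros.*

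*Consequently, suppose that the strong Artin conjecture fails for one solvable representation over one number field. Then there is a Frobenius extension for which, whatever type is prescribed, one of these Rankin–Selberg $L$-functions has a multiple zero.*

When $V$ has prime order, the simplicity required here follows from a general hypothesis that does not mention base change. This is Hypothesis S of Section 5. Under it we obtain both liftings along all radical extensions $F(\sqrt[d]{a})/F$, and the strong Artin conjecture for all supersolvable groups.

These theorems fall short of the solvable strong Artin conjecture. The equivalence is unconditional, but we prove neither (D) nor the simplicity of the zeros, so the automorphy statements are conditional.

The closest earlier result is due to M. R. Murty [Mu], who deduced solvable reciprocity over $\mathbb Q$ from Selberg's orthonormality conjecture. That hypothesis compares Artin $L$-functions directly with automorphic ones. Ours concerns only zeros of automorphic $L$-functions, and it gives base change for arbitrary cusp forms. The use of a simple zero to exclude poles of a quotient goes back to Stark [St].

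Section 2 collects known results and proves a converse theorem with prescribed local types. Section 3 treats Frobenius extensions. The idea there is to transport the candidate base change back to $F$, where it defines an Euler product of the original degree $n$. Its twists of rank $n-1$ satisfy the correct functional equation by induction on $n$, and only their poles remain to be excluded. Section 4 reduces general solvable extensions to this case. Section 5 treats simple zeros.

## 2. Preliminaries and notations

### 2.1. Families of parameters

Let $k$ be a number field. A **family** $\phi=(\phi_v)$ over $k$ is a collection of local Langlands parameters of a fixed dimension, almost all unramified. We form sums, tensor products, restrictions and inductions of families place by place. The Euler product $\Lambda(s,\phi)$ and the global factor $\epsilon(s,\phi)$ are unchanged by induction. For $\epsilon$ this holds because the product of the Langlands $\lambda$-factors is $1$.

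For an irreducible admissible representation $\pi$ of $\mathrm{GL}_n(\mathbb A_k)$, let $\phi_\pi$ be the family given by the local Langlands correspondence [HT, He].

Let $\mathcal U(k)$ be the set of isobaric sums of unitary cuspidal representations. All our liftings take values in $\mathcal U$. If $\pi\in\mathcal U(k)$, the real exponents of each $\phi_{\pi,v}$ lie in $(-\frac12,\frac12)$. This condition is preserved by sums, restriction and induction. It implies that the corresponding standard module is irreducible, and hence generic.

We call $\Lambda(s,\phi)$ **nice** if it and $\Lambda(s,\phi^\vee)$ are entire and bounded in vertical strips, and
$$\Lambda(s,\phi)=\epsilon(s,\phi)\Lambda(1-s,\phi^\vee).$$

### 2.2. Known analytic properties and liftings

We use the following results.

**Rankin–Selberg theory** [JPSS2, JS, Sh, GS]. Let $\pi,\sigma$ be unitary cuspidal.

* The function $\Lambda(s,\pi\times\sigma)=\Lambda(s,\phi_\pi\otimes\phi_\sigma)$ is nice and of order one, unless $\sigma\cong\pi^\vee\otimes|\cdot|^{it}$ for some real $t$.
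* At $s=1$, its partial $L$-function has a simple pole if $\sigma\cong\pi^\vee$, and is finite and nonzero otherwise.
* The cuspidal support of an automorphic representation is determined by almost all of its local components.

**Cyclic base change** [AC, Chapter 3], [HT, Lemma VII.2.6]. Along a cyclic extension of prime degree, base change and automorphic induction exist, preserve $\mathcal U$, and respect the local Langlands correspondence at every place. Every Galois-invariant cuspidal representation is the base change of a cuspidal representation.

In particular, both liftings exist at all places along any solvable Galois extension. If $k'/k$ is cyclic and $\pi_{k'}\cong\pi'_{k'}$ is cuspidal, then $\pi'\cong\pi\otimes\nu$ for a character $\nu$ of $\mathrm{Gal}(k'/k)$. Indeed, $\prod_\nu L(s,\pi'\times\pi^\vee\otimes\nu)$ has a pole at $s=1$.

**Lemma 2.1.** *Let $k'/k$ be a solvable Galois extension and let $I$ be an irreducible automorphic representation of $\mathrm{GL}_n(\mathbb A_k)$. If $\phi_I|_{k'}$ agrees at almost all places with $\phi_J$ for some $J\in\mathcal U(k')$, then $I\in\mathcal U(k)$ and $I_{k'}\cong J$.*

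*Proof.* By [La2], $I$ is a constituent of a representation induced from $\bigotimes_i\pi_i|\cdot|^{t_i}$, with $\pi_i$ unitary cuspidal and $t_i$ real. Apply base change to this datum and compare it with the cuspidal support of $J$. This gives $t_i=0$ for all $i$. The induced representation is then irreducible, so $I\in\mathcal U(k)$. Strong multiplicity one gives $I_{k'}\cong J$. ∎

### 2.3. Highly ramified twists

We recall the stability theorem of Deligne and Henniart [DH]. Let $R$ be a virtual representation of a non-archimedean local Weil group, of dimension $0$ and trivial determinant. Then $\epsilon(s,R\otimes\eta,\psi)=1$ for every character $\eta$ whose conductor is large in terms of the upper ramification breaks of $R$.

**Lemma 2.2.** *Let $S$ be a finite set of finite places of $k$. For $v\in S$, fix an open subgroup $J_v$ of the inertia group, and let $\eta_v$ be a character which is sufficiently ramified in terms of $J_v$. Let $\phi,\phi'$ be families such that:*

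* *their determinants are Hecke characters;*
* *they agree outside $S$;*
* *for $v\in S$, both $\phi_v\otimes\eta_v^{-1}$ and $\phi'_v\otimes\eta_v^{-1}$ are trivial on $J_v$.*

*Then $\phi$ and $\phi'$ have the same $\Lambda$-function and the same $\epsilon$-factor, and so do their duals.*

*Proof.* The determinants are Hecke characters that agree outside $S$, so they agree everywhere. For $v\in S$, neither the parameters nor their duals have inertia invariants. Their $L$-factors are therefore $1$, and monodromy does not affect their $\epsilon$-factors. The $\epsilon$-factors agree by the stability theorem. ∎

### 2.4. A converse theorem with prescribed local types

The following is a variant of [CPS, Theorem 2]. The use of a congruence subgroup and weak approximation is due to Piatetski-Shapiro.

**Proposition 2.3.** *Let $n\ge2$, and let $\Theta$ be an irreducible admissible representation of $\mathrm{GL}_n(\mathbb A_k)$ with generic local components. Assume that its central character is automorphic and that its Euler product converges in a right half-plane.*

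*Let $S$ be a finite set of finite places. For each $v\in S$ fix an inertial class $\mathfrak t_v$ of $\mathrm{GL}_{n-1}(k_v)$, at least one of them supercuspidal. Suppose that $\Lambda(s,\Theta\times\sigma)$ is nice for every unitary cuspidal $\sigma$ of rank $n-1$ with $\sigma_v\in\mathfrak t_v$ for all $v\in S$.*

*Then some irreducible automorphic representation agrees with $\Theta$ at every place outside $S$.*

*Proof.* Put $\mathbf G=\mathrm{GL}_n$, with $\mathrm{GL}_{n-1}$ in its upper left corner. Let $N_r$ be the upper unipotent subgroup of $\mathrm{GL}_r$. For $\xi\in\Theta$ with Whittaker function $W_\xi$, put
$$U_\xi(g)=\sum_\gamma W_\xi(\gamma g),\qquad U'_\xi(g)=\sum_\gamma W_\xi(\alpha\gamma g),\qquad \alpha=\begin{pmatrix}0&1\\1_{n-1}&0\end{pmatrix},$$
where $\gamma$ runs over $N_{n-1}(k)\backslash\mathrm{GL}_{n-1}(k)$. We use the following facts from [CPS].

* Both series converge and have moderate growth. The Whittaker coefficient of $U_\xi$ is $W_\xi$.
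* $U_\xi$ is left invariant under the rational points of the standard parabolic subgroup of type $(n-1,1)$. The function $U'_\xi$ is left invariant under those of the opposite parabolic subgroup.
* Let $\varphi$ lie in a cuspidal representation $\sigma$ of rank $n-1$. The integrals of $U_\xi$ and $U'_\xi$ against $\varphi|\det|^{s-1/2}$ converge in a right and a left half-plane respectively. They unfold to the products of the local Rankin–Selberg integrals and of the dual integrals.
* If $\Lambda(s,\Theta\times\sigma)$ is nice, these two integrals continue to the same entire function. Mellin inversion then shows that $U_\xi-U'_\xi$ pairs to zero with $\varphi$ on every fibre of $|\det|$.

For $v\in S$, restrict the Whittaker functions of $\Theta_v$ to $\mathrm{GL}_{n-1}(k_v)$. By Gelfand and Kazhdan, the resulting space contains every Whittaker function that is compactly supported modulo $N_{n-1}(k_v)$. Every inertial class contains a generic representation, so this space has a nonzero part in every Bernstein component. We may therefore choose $\xi_v$ in the $\mathfrak t_v^\vee$-component of $\Theta_v|_{\mathrm{GL}_{n-1}(k_v)}$ with $W_{\xi_v}(1)\ne0$. Fix these vectors, and let $\xi=\xi_S\otimes\xi^S$ with $\xi^S$ arbitrary.

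At the place where $\mathfrak t_v$ is supercuspidal, the representation generated by $\xi_v$ has no nonzero proper Jacquet modules. Hence the restriction of $U_\xi-U'_\xi$ to $\mathrm{GL}_{n-1}(\mathbb A_k)$ is cuspidal. It pairs to zero with every $\sigma$ in the prescribed classes, by hypothesis. It pairs to zero with every other cuspidal $\sigma$, by the Bernstein decomposition. So it vanishes. Varying $\xi^S$, we obtain $U_\xi=U'_\xi$ on $\mathbf G(\mathbb A_k^S)$.

Let $C\subset\mathbf G(k_S)$ be a product of principal congruence subgroups of positive level that fixes $\xi_S$. Put $\Gamma=\mathbf G(k)\cap C$. By Gaussian elimination, each element of $\Gamma$ is the product of a lower unipotent and an upper triangular element of $\Gamma$. On $\mathbf G(\mathbb A_k^S)$, the function $U'_\xi$ is invariant under elements of the first kind, and $U_\xi$ under elements of the second kind. Their common restriction is therefore $\Gamma$-invariant.

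By weak approximation, $\mathbf G(\mathbb A_k)=\mathbf G(k)\,C\,\mathbf G(\mathbb A_k^S)$. As in [CPS], the formula $f_\xi(\delta cg)=U_\xi(g)$ defines an automorphic form, and the map $\xi^S\mapsto f_\xi$ is equivariant outside $S$.

If $f_\xi=0$, then $U_\xi$ vanishes on
$$N_n(\mathbb A_k)=N_n(k)\,N_n(\mathbb A_k^S)\,(N_n(k_S)\cap C),$$
and so $W_\xi(1)=0$. The map is therefore nonzero. An irreducible subquotient of the representation generated by its image has the required local components. ∎

## 3. Automorphic induction and base change for Frobenius extensions

### 3.1. From one type to all representations

In this subsection $\mathrm{Gal}(L/F)=V\rtimes H$, where $V$ is abelian and $H$ is any solvable group. We define $K$, $E$ and types as in Section 1.1. For a family $\phi$ over $E$, Mackey's formula gives
$$(\mathrm{Ind}_E^F\phi)|_K=\mathrm{Ind}_L^K(\phi|_L).\tag{3.1}$$

Suppose that $\Sigma$ is a base change of $\sigma$ to $E$ outside $S_0$. Then $\Sigma_L\cong\sigma_L$ by strong multiplicity one. Hence $\phi_\Sigma|_L=\phi_\sigma|_L$ at *all* places. This bounds the ramification of $\Sigma$ above $S_0$, and allows us to apply Lemma 2.2.

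For a character $\eta_v$ of $F_v^\times$, let $[\eta_v]$ be the inertial class of the unramified principal series twisted by $\eta_v$. Inertia acts through $\eta_v$ on every parameter in this class.

**Proposition 3.1.** *Let $\mathfrak s$ be a type. Suppose that, for infinitely many $r$, every unitary cuspidal representation of rank $r$ and type $\mathfrak s$ has a base change to $E$ outside $S_0$. Then automorphic induction and base change along $E/F$ exist outside $S_0$ for all cuspidal representations.*

*Proof.* **Automorphic induction.** Let $\tau$ be unitary cuspidal over $E$, and let $N$ be the dimension of $\mathrm{Ind}_E^F\phi_\tau$. Choose $r>N$ among the given ranks, and put $a=r+1-N$. Let $\Theta$ be the admissible representation of rank $r+1$ with family
$$\phi_\Theta=\mathrm{Ind}_E^F\phi_\tau\oplus1^{\oplus a}.$$
Its components are generic and its central character is automorphic.

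We apply Proposition 2.3 with $S=T\cup S_0$. At $v\in T$ we prescribe $\mathfrak s_{r,v}$. At $v\in S_0$ we prescribe $[\eta_v]$, with $\eta_v$ sufficiently ramified in terms of $\tau$ and $L$.

Let $\sigma$ be a unitary cuspidal representation in these classes, and let $\Sigma$ be its base change. Then $\Sigma$ is cuspidal, since it is supercuspidal above $u$. The families $(\mathrm{Ind}_E^F\phi_\tau)\otimes\phi_\sigma$ and $\mathrm{Ind}_E^F(\phi_\tau\otimes\phi_\Sigma)$ agree outside $S_0$. They satisfy the hypotheses of Lemma 2.2 with groups $J_v$ that are independent of $\sigma$ and $\eta_v$. Thus
$$\Lambda(s,\Theta\times\sigma)=\Lambda(s,\tau\times\Sigma)\,\Lambda(s,\sigma)^a,$$
with the same identity for the duals and for the $\epsilon$-factors. The right side is nice because $r>N\geq 1$. So an automorphic representation $I'$ agrees with $\Theta$ outside $S$.

By (3.1) and Lemma 2.1, we have $I'\in\mathcal U(F)$ and
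$$I'_K\cong\mathrm{AI}_{L/K}(\tau_L)\boxplus1^{\boxplus a}.$$
The function $L^S(s,I')=L^S(s,\tau)\zeta_F^S(s)^a$ has a pole of order at least $a$ at $s=1$. Hence $I'=I\boxplus1^{\boxplus a}$ for some $I\in\mathcal U(F)$. The families $\phi_I$ and $\mathrm{Ind}_E^F\phi_\tau$ agree outside $S$, and
$$\phi_I|_K=(\mathrm{Ind}_E^F\phi_\tau)|_K\quad\text{at every place.}\tag{3.2}$$
The places of $T$ split completely in $K$, so the families also agree on $T$. Thus $I$ is the automorphic induction of $\tau$ outside $S_0$.

**Base change.** The case of rank one is class field theory. Let $\pi$ be unitary cuspidal over $F$ of rank $n\ge2$, and let $\Theta$ be the admissible representation over $E$ with family $\phi_\pi|_E$.

We apply Proposition 2.3 over $E$, at the places $w$ above $S_0\cup\{u\}$. At each such $w\mid v$, fix a supercuspidal class of rank $n-1$. Then twist it by $\eta_v\circ N_{E_w/F_v}$, with $\eta_v$ sufficiently ramified.

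Let $\tau$ be a unitary cuspidal representation in the twisted classes, and let $I$ be its automorphic induction. By (3.2), $\phi_{I,v}\otimes\eta_v^{-1}$ is trivial on an open subgroup of inertia that is independent of $\tau$ and $\eta_v$. Lemma 2.2 gives
$$\Lambda(s,\Theta\times\tau)=\Lambda(s,\pi\times I),$$
with the same identity for the duals and for the $\epsilon$-factors.

At $u$, every constituent of $\phi_{I,u}$ is more deeply ramified than $\phi_{\pi,u}$. So no cuspidal summand of $I$ has the form $\pi^\vee\otimes|\cdot|^{it}$, and $\Lambda(s,\pi\times I)$ is nice.

We obtain an automorphic representation $\Pi$ that agrees with $\Theta$ at the places not above $S_0\cup\{u\}$. Lemma 2.1 gives $\Pi\in\mathcal U(E)$ and $\Pi_L\cong\pi_L$. Since $u$ splits completely in $L$, the agreement also holds above $u$. ∎

### 3.2. The induction on the rank

Now let $L/F$ be a Frobenius extension with group $G=V\rtimes H$. The $H$-module $V$ is a finite field on which $H$ acts by scalars. So $H$ acts freely on the nontrivial elements and on the nontrivial characters of $V$. Every element of $G$ outside $V$ fixes exactly one point of $G/H$. With $\chi$ running over orbit representatives as before,
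$$\mathrm{Ind}_H^G1=1\oplus\bigoplus_\chi\mathrm{Ind}_V^G\chi.\tag{3.3}$$

A **candidate** for a unitary cuspidal $\pi$ over $F$ is a unitary cuspidal $\Pi$ over $E$ with $\Pi_L\cong\pi_L$. Candidates will be constructed in Section 4.

**Proposition 3.2.** *Suppose that $L/F$ has property (D) with type $\mathfrak s$, and that every unitary cuspidal representation of type $\mathfrak s$ has a candidate. Then every such representation has a base change to $E$ outside $S_0$.*

*Proof.* We argue by induction on the rank $n$. The case $n=1$ is clear. Let $\pi$ have type $\mathfrak s$ and rank $n\ge2$, and let $\Pi$ be a candidate. The representations $\pi_K$ and $\pi_L$ are cuspidal, since they are supercuspidal above $u$.

**Step 1: transporting $\Pi$ to $F$.** We define an admissible representation $\pi'$ of $\mathrm{GL}_n(\mathbb A_F)$. Let $v\notin S_0$. Its decomposition group $D\subset G$ is cyclic, and there are two cases.

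Suppose that $D\subset V$. Then $v$ splits completely in $K$, and $D$ acts freely on $G/H$. So each completion $E_w$ with $w\mid v$ is a completion of $L$. We put $\pi'_v=\pi_v$.

Suppose that $D\not\subset V$. Then $D$ fixes one point of $G/H$ and acts freely on the others. So there is a unique $w_0\mid v$ with $E_{w_0}=F_v$. The completions of $K$ and $L$ above $v$, and the completions $E_w$ with $w\ne w_0$, are all the same extension of $F_v$. We put $\pi'_v=\Pi_{w_0}$. Since $\Pi_L\cong\pi_L$, the parameters of $\pi'_v$ and $\pi_v$ agree over that extension.

In both cases we obtain
$$\phi_{\pi'}|_E=\phi_\Pi,\qquad\phi_{\pi'}|_K=\phi_{\pi_K}\qquad\text{outside }S_0.\tag{3.4}$$

The central characters $\omega_\Pi$ and $\omega_\pi\circ N_{E/F}$ agree on norms from $L$. Since $\mathrm{Gal}(L/E)\cong\mathrm{Gal}(K/F)$, we have $\omega_\Pi=(\omega_\pi\nu)\circ N_{E/F}$ for a character $\nu$ of $\mathrm{Gal}(K/F)$. In both cases above, $\pi'_v$ has central character $\omega_{\pi,v}\nu_v$.

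For $v\in S_0$, let $\pi'_v$ be any irreducible generic representation with central character $\omega_{\pi,v}\nu_v$. Then $\pi'=\bigotimes_v\pi'_v$ has generic components and an automorphic central character. Its Euler product converges in a right half-plane.

**Step 2: the twists of $\pi'$.** Let $\sigma$ be unitary cuspidal of rank $n-1$ and type $\mathfrak s$, with $\sigma_v\in[\eta_v]$ for $v\in S_0$. Here the $\eta_v$ are fixed, and are sufficiently ramified in terms of $\pi$, $\pi'$, $\Pi$ and $L$.

By induction, $\sigma$ has a base change $\Sigma$ outside $S_0$. It is cuspidal, and the quadruple $(\pi,\sigma,\Pi,\Sigma)$ is $\mathfrak s$-admissible. By (3.3), (3.4) and the projection formula, outside $S_0$ we have
$$\mathrm{Ind}_E^F(\phi_\Pi\otimes\phi_\Sigma)=(\phi_{\pi'}\otimes\phi_\sigma)\oplus\bigoplus_\chi\mathrm{Ind}_K^F(\phi_{\pi_K}\otimes\phi_{\sigma_K}\otimes\chi).$$
Lemma 2.2 applies to the two sides and gives
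$$\Lambda(s,\Pi\times\Sigma)=\Lambda(s,\pi'\times\sigma)\,B(s),\tag{3.5}$$
with the same identity for the duals and for the $\epsilon$-factors.

The left side of (3.5) and each factor of $B(s)$ are nice, since the two ranks differ. So $\Lambda(s,\pi'\times\sigma)$ is meromorphic and satisfies the required functional equation. By (D) it is entire, and the functional equation shows that its dual is entire as well.

An entire quotient of entire functions of order one has order at most one. The Euler product and the functional equation bound $\Lambda(s,\pi'\times\sigma)$ on vertical lines far to the right and far to the left. By the Phragmén–Lindelöf principle it is bounded in vertical strips. Thus it is nice.

**Step 3: identifying $\pi'$.** By Proposition 2.3, an automorphic representation $\pi''$ agrees with $\pi'$ outside $S_0\cup T$. By (3.4) and Lemma 2.1, we have $\pi''\in\mathcal U(F)$ and $\pi''_K\cong\pi_K$. This base change is cuspidal, so $\pi''\cong\pi\otimes\nu'$ for a character $\nu'$ of $\mathrm{Gal}(K/F)$.

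Hence $\pi'_v\cong\pi_v\otimes\nu'_v$ for $v\notin S_0\cup T$. The same holds for $v\in T$, where $\nu'_v=1$ and $\pi'_v=\pi_v$. By (3.4), the representation $\Pi\otimes(\nu'\circ N_{E/F})^{-1}$ is a base change of $\pi$ outside $S_0$. ∎

## 4. Automorphy of solvable representations

*Proof of Theorem 1.1.* We prove (1) by induction on the order of $G=\mathrm{Gal}(L/F)$, for all base fields at once. The hypothesis passes to every Galois extension $L'/F'$ with $F\subset F'\subset L'\subset L$. The finite places that ramify in such an extension lie above $S_0$.

**Reduction to a primitive group.** Both liftings compose in towers. So we may assume that $E\neq F$ and that $H=\mathrm{Gal}(L/E)$ is maximal in $G$. By induction we may also assume that $L$ is the Galois closure of $E/F$.

Then $G$ is a primitive solvable permutation group. Hence $G=V\rtimes H$, where $V$ is elementary abelian and $H$ acts faithfully and irreducibly on $V$. If $H=1$, then $E/F$ is cyclic and there is nothing to prove.

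Otherwise, choose a normal subgroup $H'\subset H$ of prime index $\ell$, and put $K=L^V$ and $E'=L^{H'}$. Let $u$ be a finite place of $F$ that splits completely in $L$. Let $\sigma$ be unitary cuspidal over $F$, with $\sigma_u$ supercuspidal.

Consider a proper subgroup $J\subset H$ and the tower
$$F\subset L^{VJ}\subset L^J.$$
Its first step lies in $K/F$, and its second step lies in $L/L^{VJ}$. Both of these Galois extensions have degree less than $|G|$. By induction, $\sigma$ has a base change $\sigma_{L^J}$ outside $S_0$. It is cuspidal, since it is supercuspidal above $u$.

In particular $\sigma_{E'}$ exists. It is invariant under $\mathrm{Gal}(E'/E)$ by strong multiplicity one. So there is a unitary cuspidal $\Sigma$ over $E$ with $\Sigma_{E'}\cong\sigma_{E'}$. It satisfies $\Sigma_L\cong\sigma_L$.

**Case $H$ cyclic.** Here $L/F$ is a Frobenius extension. Take for $u$ the distinguished place of the type in (D). We have just constructed candidates, so Propositions 3.2 and 3.1 give (1).

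**Case $H$ not cyclic.** Suppose that the rank $r$ of $\sigma$ is prime to $\ell$. The characters $\omega_\Sigma$ and $\omega_\sigma\circ N_{E/F}$ differ by a character of $\mathrm{Gal}(E'/E)$. After twisting $\Sigma$ by such a character, we may assume that they are equal.

Let $w$ be a place of $E$ not above $S_0$. Let $J\subset H$ be the decomposition group of a place of $L$ above $w$, and put $M=L^J$. The group $J$ is cyclic, so $J\ne H$ and $\sigma_M$ exists. The base change $\Sigma_M$ also exists outside $S_0$, by induction applied to $L/E$.

These two representations have the same cuspidal base change to $ME'$, which has degree $1$ or $\ell$ over $M$. So they differ by a character of order dividing $\ell$. They have the same central character and $\ell\nmid r$, so this character is trivial. Hence $\Sigma_M\cong\sigma_M$.

By the choice of $J$, the field $M$ has a place above $w$ with completion $E_w$. Comparing the components at that place gives $\phi_{\Sigma,w}=(\phi_\sigma|_E)_w$. Thus $\Sigma$ is a base change of $\sigma$ outside $S_0$. This holds for every rank $r$ prime to $\ell$, so Proposition 3.1 with $T=\{u\}$ gives (1).

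**Proof of (2).** Let $\rho$ be an irreducible representation of $G$. By Brauer's theorem, it is an integral combination of representations induced from characters of subgroups. By (1), each of these agrees outside $S_0$ with an element of $\mathcal U(F)$. Collecting cuspidal summands, we obtain an identity of virtual parameters
$$\rho_v=\sum_jm_j\,\phi_{\pi_j,v}\qquad(v\notin S_0),$$
with $m_j\in\mathbb Z$ and distinct unitary cuspidal representations $\pi_j$. For a large finite set $S$, it follows that
$$L^S(s,\rho\otimes\rho^\vee)=\prod_{i,j}L^S(s,\pi_i\times\pi_j^\vee)^{m_im_j}.$$
Comparing the orders of the poles at $s=1$ gives $\sum_jm_j^2=1$. So exactly one $m_j$ is nonzero, and a comparison of dimensions shows that it equals $1$. The corresponding $\pi_j$ matches $\rho$.

**The converse.** Let $L/F$ be a Frobenius extension for which base change to $E=L^H$ exists outside $S_0$. Let $(\pi,\sigma,\Pi,\Sigma)$ be an admissible quadruple. The representations $\Pi$ and $\Sigma$ are twists of $\pi_E$ and $\sigma_E$ by characters of $\mathrm{Gal}(L/E)$. By (3.3), there is a character $\nu$ of $\mathrm{Gal}(K/F)$ such that the two sides of
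$$\Lambda(s,\Pi\times\Sigma)=\Lambda(s,\pi\times\sigma\otimes\nu)\,B(s)$$
have the same Euler factors outside $S_0$.

Above $S_0$, the parameter of $\pi_L\times\sigma_L$ has no inertia invariants. So all the Euler factors in this identity are $1$ there, and the identity holds. The function $\Lambda(s,\pi\times\sigma\otimes\nu)$ is entire because the ranks differ. This proves (D). ∎

## 5. Simple zeros

*Proof of Theorem 1.2.* Let $(\pi,\sigma,\Pi,\Sigma)$ be $\mathfrak s$-admissible, and put $m=|H|$. We factor $\Lambda(s,\pi_L\times\sigma_L)$ along the two abelian extensions $L/E$ and $L/K$. The function $\Lambda(s,\pi_K\times\sigma_K\otimes\chi)$ depends only on the $H$-orbit of $\chi$, and each nontrivial orbit has $m$ elements. Therefore
$$\prod_{\nu\in\widehat H}\Lambda(s,\Pi\times\Sigma\otimes\nu)=\Lambda(s,\pi_K\times\sigma_K)\,B(s)^m.\tag{5.1}$$

All the functions in (5.1) are entire. Each quadruple $(\pi,\sigma,\Pi,\Sigma\otimes\nu)$ is admissible, so each of the $m$ factors on the left has simple zeros.

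Let $s_0$ be a zero of $B$ of order $b\ge1$. At $s_0$ the right side vanishes to order at least $mb$, and the left side to order at most $m$. So $b=1$, and every factor on the left vanishes at $s_0$. Thus $\Lambda(s,\Pi\times\Sigma)/B(s)$ is entire. The second assertion of the theorem now follows from Theorem 1.1. ∎

One expects the zeros of a product of distinct cuspidal $L$-functions over $\mathbb Q$, with a common normalization in $s$, to be simple. The only expected exceptions are central zeros of essentially self-dual factors. The following hypothesis expresses this expectation through local conditions.

> **Hypothesis S.** Let $E/F$ be a finite extension of number fields. Let $\Pi,\Sigma$ be unitary cuspidal representations over $E$ of different ranks, and put $R=\mathrm{Ind}_E^F(\phi_\Pi\otimes\phi_\Sigma)$. Suppose that:
>
> (a) $R_v$ is multiplicity-free for some finite place $v$;
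>
> (b) there is a rational prime $q$, split completely in $F$, and a place $u\mid q$ with the following property. On the inertia group of $\mathbb Q_q$, the parameter $R_u$ has no constituent in common with any $R_v$ for $v\mid q$, $v\ne u$, nor with any $R_v^\vee$ for $v\mid q$.
>
> Then all zeros of $\Lambda(s,\Pi\times\Sigma)$ are simple.

Conditions (a) and (b) exclude repeated factors and essentially self-dual factors from the conjectural factorization of $\Lambda(s,\Pi\times\Sigma)$ over $\mathbb Q$.

**Proposition 5.1.** *Under Hypothesis S, every Frobenius extension with $|V|$ prime has property (D).*

*Proof.* Let $|V|=p$. We construct a type for which every admissible quadruple satisfies (a) and (b).

Choose a rational prime $q$ that splits completely in $L$, and a place $u\mid q$ of $F$. By Chebotarev's theorem, choose a place $v_1\nmid q$, unramified in $L$, whose Frobenius generates $V$. Let $T$ consist of $v_1$ and the places above $q$.

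At $v_1$, choose ramified characters $\mu_{r,i}$ for $1\le i\le r$, with all their conductors distinct as $r$ and $i$ vary. Let $\mathfrak s_{r,v_1}$ be the principal series class of $(\mu_{r,1},\dots,\mu_{r,r})$. The products $\mu_{n,i}\mu_{n-1,j}$ are then distinct on inertia. The unique completion of $E$ above $v_1$ is a completion of $L$. Hence, for an admissible quadruple,
$$R_{v_1}=\phi_{\pi,v_1}\otimes\phi_{\sigma,v_1}\otimes\bigoplus_\lambda\lambda,$$
where $\lambda$ runs over the $p$ unramified characters of order dividing $p$. This is multiplicity-free, which gives (a).

At the places $v\mid q$ other than $u$, take the unramified principal series class. At $u$, choose a supercuspidal representation $t_r$ of each rank $r$. Let $\mathfrak s_{r,u}$ be the class of $t_r\otimes\mu_r$, where the characters $\mu_r$ are chosen successively as follows. Put $\mu_1=1$. Given $\mu_{n-1}$, let $J$ be an open subgroup of inertia on which $\mu_{n-1}$ and the parameters of $t_n$ and $t_{n-1}$ are trivial. Choose $\mu_n$ with $\mu_n^2|_J\ne1$.

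For an admissible quadruple with $\pi$ of rank $n$, the group $J$ acts on $R_u$ through $\mu_n$ and on $R_u^\vee$ through $\mu_n^{-1}$. It acts trivially on $R_v$ for the other places $v\mid q$. This gives (b). Hypothesis S and Theorem 1.2 now give (D). ∎

**Corollary 5.2.** *Assume Hypothesis S. Let $L/F$ be a Galois extension of number fields with supersolvable group. Then base change and automorphic induction exist outside $S_0$, in all ranks, along every subextension $E/F$. Every irreducible representation of $\mathrm{Gal}(L/F)$ is automorphic.*

*In particular, both liftings exist along every radical extension $F(\sqrt[d]{a})/F$, and along every extension of prime degree with solvable Galois closure.*

*Proof.* Subquotients of a supersolvable group are supersolvable, and their minimal normal subgroups have prime order. So every Frobenius extension inside $L/F$ has $|V|$ prime. Apply Proposition 5.1 and Theorem 1.1. In the last two examples, the Galois group has a cyclic normal subgroup with abelian quotient, and is therefore supersolvable. ∎

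*Remark.* Corollary 5.2 includes the quintic base change for $\mathrm{GL}_4$ required by Martin's two remaining cases. When $V$ is not cyclic, there may be no place at which (a) holds. Theorem 1.2 still applies in that case, but we do not deduce its hypothesis from Hypothesis S.
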